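\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ghats}{\hat{\g}^{\sigma}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rwaks}{\overline{W}^{\sigma}_{\chi}}
\newcommand{\vac}{|0\rangle}
\newcommand{\dcox}{\check{h}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{A Short Proof of the Kac-Kazhdan Conjecture for Twisted and Untwisted Affine Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Kac-Kazhdan character formula for generic critical highest weights, valid for every affine Lie algebra, and deduce that the corresponding restricted Wakimoto modules are irreducible. The proof uses only the determinant of the contravariant form and the quadratic Casimir operator. We work out its first step for $A_2^{(2)}$.
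\end{abstract}

\section{Introduction}

Verma modules over an affine Lie algebra are always reducible at the critical level. Kac and Kazhdan \cite{KK} conjectured that for a generic critical highest weight, the character of the irreducible quotient is obtained from that of the Verma module by deleting the factors belonging to imaginary roots. This was proved in \cite{WAK}, \cite{WAL} for $\widehat{\mathfrak{sl}}_2$, in \cite{H}, \cite{GW} for classical untwisted algebras, and by Feigin and Frenkel (see \cite{F1}) and later Arakawa \cite{A} for all untwisted algebras. Ku \cite{KU} treated all affine algebras by constructing singular vectors, and Gorelik \cite{G} extended his method to superalgebras. Szczesny \cite{S} constructed twisted Wakimoto modules, and obtained the twisted case from his theorem that the restricted Wakimoto module $\rwaks$ is irreducible for generic $\chi$.

In this paper, we prove the character formula directly, for all affine algebras at once. Szczesny's theorem follows by comparing characters. The proof occupies Sections \ref{S:crit} and \ref{S:proof}. Vertex algebras appear only in Section \ref{S:wak}, whose sole purpose is to define $\rwaks$.

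The closest earlier work is \cite{KU} and \cite{G}, and we use their framework as it is presented in \cite[Section 1]{G}. One deforms the Verma module, takes the vectors killed by half of the positive real root spaces, and projects them by a map $\pi$ to the polynomial algebra on the negative imaginary root spaces. The criterion for a vector to be singular in Step 1 below, and the use of the Jantzen sum formula in an induction on the weight, are also found there. The main work in that approach is to construct an inverse of $\pi$. In \cite{G} one then uses an automorphism of the affine algebra to show that the resulting vectors are singular, and a second, opposite projection to locate them in the Jantzen filtration.

We dispense with all three of these steps. The new observation is that the Casimir operator forces $\pi$ to turn the positive imaginary root vectors into partial derivatives (Lemma \ref{L:casimir}), whether or not $\pi$ is invertible. The order of vanishing of $\det\pi$ then appears as a surplus term in the sum formula, and so it is zero. The same count gives the character.

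\section{Affine Lie Algebras} \label{S:aff}

We fix notation, referring to \cite[Chapters 2, 6--9]{K} for the facts in this section. Let $\g=\n_-\oplus\h\oplus\n_+$ be a finite-dimensional complex simple Lie algebra with normalized invariant form $(\,,)$ and dual Coxeter number $\dcox$. Let $\sigma$ be a diagram automorphism of order $N\in\{1,2,3\}$, and let $\g_j$ be its $e^{2\pi ij/N}$ eigenspace. Every affine Kac-Moody algebra has the form
\[
 \ghats=\bigoplus_{j\in\Z}\g_j\otimes t^{j/N}\oplus\C K\oplus\C D ,
\]
where $K$ is central, $D=t\partial_t$, and
$[xt^m,yt^n]=[x,y]t^{m+n}+m\delta_{m,-n}(x,y)K$.

Write $\ghats=\hat\n_-\oplus\hat\h\oplus\hat\n_+$ for the triangular decomposition, $(\,,)$ for the invariant form, $\rho$ for the Weyl vector, and $u\mapsto u^\dagger$ for the Chevalley anti-involution. Let $\Delta^+$ and $\Delta^+_{re}$ be the sets of positive and positive real roots. Let $\delta$ be the smallest positive imaginary root, and put $q=e^{-\delta}$. Real roots have multiplicity one, and $(\delta,\delta)=0$.

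Intersecting $\hat\n_-$ with the loops in $\n_+$, $\h$ and $\n_-$ respectively gives three subalgebras:
\[
 \hat\n_-=\fa\oplus\fs\oplus\fb,\qquad
 [\fs,\fs]=0,\quad [\fs,\fa]\subset\fa,\quad [\fs,\fb]\subset\fb .
\]
Here $\fs$ is the sum of the negative imaginary root spaces. Consider the element of $\h\cap\g_0$ on which all simple roots of $\g$ equal $1$. On it $\delta$ vanishes, the roots of $\fa$ are positive, and those of $\fb$ are negative. Hence
\begin{equation}\label{E:sign}
 \text{no nonempty sum of roots of $\fa$, or of roots of $\fb$, lies in $\Z\delta$.}
\end{equation}

Choose a basis $B$ of $\hat\n_-$ which consists of root vectors and is orthonormal for the symmetric bilinear form $(u^\dagger,u')$. Let $y_1,y_2,\dots$ be the elements of $B$ lying in $\fs$, and let $-d_j\delta$ be the weight of $y_j$. Denote by $p_n$ the number of monomials in the $y_j$ of weight $-n\delta$. The Verma module $M_\chi$ has character
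\begin{equation}\label{E:verma}
 \Ch M_\chi=\Big(\sum_{n\ge0}p_nq^n\Big)\,
 e^\chi\prod_{\alpha\in\Delta^+_{re}}\frac1{1-e^{-\alpha}} .
\end{equation}
Let $L_\chi$ be its irreducible quotient. Since $\delta$ extends to a one-dimensional representation of $\ghats$, we have $\Ch L_{\chi-\delta}=q\Ch L_\chi$.

A weight $\chi$ is \emph{critical} if $(\chi+\rho,\delta)=0$, that is, if $\chi(K)=-\dcox$. A critical weight is \emph{generic} if
\[
 2(\chi+\rho,\beta)\ne r(\beta,\beta)
 \qquad\text{for all }\beta\in\Delta^+_{re},\ r\in\Z_{>0}.
\]

\section{Restricted Wakimoto Modules} \label{S:wak}

We recall the construction of \cite{S}, including the one verification that it requires. Let $\mathcal F$ be the $\beta\gamma$ system with fields $a_u(z)$, $u\in\n_+$, and $a^*_w(z)$, $w\in\n_+^*\cong\n_-$. Let $\mathcal H^r$ be the Heisenberg vertex algebra of level $r$ with fields $b_h(z)$, $h\in\h$. The automorphism $\sigma$ acts on both.

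Identify the big cell of the flag manifold with $\n_+$ by the exponential map. Each $x\in\g$ defines a polynomial vector field on it. Replacing coordinates by the $a^*_{w,0}$ and derivatives by the $a_{u,-1}$, and applying the result to $\vac$, we get $\xi_x\in\mathcal F$. Since $\exp$ commutes with $\sigma$, we have $\sigma\xi_x=\xi_{\sigma x}$. Let $e_i,h_i,f_i$ be the Chevalley generators of $\g$, and let $w_i$ be the linear coordinate of weight $-\alpha_i$ with $e_i\cdot w_i=1$.

\begin{theorem}[Feigin-Frenkel; see {\cite[Theorem 6.2.1]{F2}}]
For each $k\in\C$ there are constants $\kappa_i$ and a homomorphism $\iota$ from the affine vertex algebra $V_k(\g)$ to $\mathcal F\otimes\mathcal H^{k+\dcox}$ such that
\begin{gather*}
 \iota(e_i)=\xi_{e_i},\qquad \iota(h_i)=\xi_{h_i}+b_{h_i,-1}\vac,\\
 \iota(f_i)=\xi_{f_i}+\big(b_{h_i,-1}a^*_{w_i,0}+\kappa_ia^*_{w_i,-1}\big)\vac .
\end{gather*}
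\end{theorem}

The relation $\iota(e_i)_{(1)}\iota(f_i)=k(e_i,f_i)\vac$ determines $\kappa_i$, because $\iota(e_i)_{(1)}$ sends $a^*_{w_i,-1}\vac$ to $\vac$. As $\sigma^{-1}\iota\sigma$ is a homomorphism of the same form, it equals $\iota$. A $\sigma$-twisted module over $\mathcal F\otimes\mathcal H^{k+\dcox}$ is therefore a $\sigma$-twisted $V_k(\g)$-module. By the commutator formula for twisted modules \cite{LI}, the modes of its currents satisfy the relations of $\ghats$ at level $k$.

The twisted Fock module of $\mathcal F$ is the space of polynomials in
\begin{equation}\label{E:modes}
 a_{u,n}\quad(n<0),\qquad a^*_{w,n}\quad(n\le0),
\end{equation}
where $u$ and $w$ run over weight bases of $\n_+\cap\g_j$ and $\n_-\cap\g_j$, $0\le j<N$, and $n\in\frac jN+\Z$. Its tensor products with twisted Fock modules of $\mathcal H^{k+\dcox}$ are the twisted Wakimoto modules. The element $D$ acts by the mode grading plus a constant.

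At $k=-\dcox$ we may instead take a one-dimensional second factor, on which the zero modes of the $b_h(z)$ act by scalars and the other modes act by zero. These scalars and the constant in $D$ can be chosen to give the vacuum any critical weight $\chi$. The result is the \emph{restricted Wakimoto module} $\rwaks$.

The variables (\ref{E:modes}) have the same weights as the elements $ut^n$ and $wt^n$, which form a basis of $\fa\oplus\fb$. Hence
\begin{equation}\label{E:wak}
 \Ch\rwaks=e^\chi\prod_{\alpha\in\Delta^+_{re}}\frac1{1-e^{-\alpha}} .
\end{equation}

\section{Verma Modules at the Critical Level} \label{S:crit}

From now on $\chi$ is a generic critical weight and $M=M_\chi$.

\subsection{The Jantzen Filtration}

Let $R=\C[[\eps]]$ and $\lambda=\chi+\eps\rho/(\rho,\delta)$, so that $(\lambda+\rho,\delta)=\eps$. Let $\Mt$ be the Verma module over $R$ generated by a vector $v$ of highest weight $\lambda$. Then $M=\Mt/\eps\Mt$, and we write $\bar x\in M$ for the image of $x\in\Mt$.

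The contravariant form on $\Mt$ is the symmetric $R$-bilinear form with $\langle v,v\rangle=1$ and $\langle ux,x'\rangle=\langle x,u^\dagger x'\rangle$. Distinct weight spaces are orthogonal. By \cite[Theorem 1]{KK}, its determinant in weight $\lambda-\eta$ is a nonzero constant times
\[
 \prod_{\beta\in\Delta^+}\prod_{r\ge1}
 \big(2(\lambda+\rho,\beta)-r(\beta,\beta)\big)^{\mult(\beta)\,\mathcal P(\eta-r\beta)},
 \qquad \mathcal P(\eta)=\dim U(\hat\n_-)_{-\eta}.
\]
The factors with $\beta$ real are units of $R$, and those with $\beta$ imaginary have a simple zero at $\eps=0$. In particular the form has zero kernel.

The Jantzen filtration of $M$ consists of the submodules
\[
 M^i=\{\bar x : \langle x,\Mt\rangle\subset\eps^iR\},
\]
and $M/M^1=L_\chi$. On each weight space, the order of the determinant is the sum over $i\ge1$ of the dimensions of the corresponding weight spaces of $M^i$, as one sees from the Smith normal form (\cite{J}, \cite{KK}). This gives the sum formula
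\begin{equation}\label{E:jantzen}
 \sum_{i\ge1}\Ch M^i=\sum_{j,r\ge1}q^{rd_j}\Ch M .
\end{equation}
We recall its standard consequence.

\begin{lemma}\label{L:link}
Every irreducible subquotient of $M$ is of the form $L_{\chi-n\delta}$, $n\ge0$.
\end{lemma}

\begin{proof}
If $L_\mu$ occurs in $M$ and $\mu\ne\chi$, then it occurs in $M^1$. By (\ref{E:jantzen}), $L_{\mu+m\delta}$ occurs in $M$ for some $m\ge1$. Now use induction on the height of $\chi-\mu$.
\end{proof}

Let $c_n(V)$ be the multiplicity of $L_{\chi-n\delta}$ in a submodule $V\subset M$, and put $c_n=c_n(M)$. Then
\begin{equation}\label{E:mult}
 \Ch M=\Big(\sum_{n\ge0}c_nq^n\Big)\Ch L_\chi ,
\end{equation}
and (\ref{E:jantzen}) becomes
\begin{equation}\label{E:sum}
 \sum_{i\ge1}c_n(M^i)=\sum_{j,r\ge1}c_{n-rd_j}.
\end{equation}
Here and below, terms with a negative index are zero.

\subsection{The Casimir Operator}

Let $\Mt_n$ be the weight space of $\Mt$ of weight $\lambda-n\delta$. Let $S_n$ be the part of $R[y_1,y_2,\dots]$ of weight $-n\delta$; it is free of rank $p_n$. The Poincar\'e-Birkhoff-Witt theorem, for the orders $\fa,\fs,\fb$ and $\fb,\fs,\fa$, together with (\ref{E:sign}), gives
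\begin{equation}\label{E:pbw}
 \Mt_n=S_nv\oplus(\fa\Mt\cap\Mt_n)=S_nv\oplus(\fb\Mt\cap\Mt_n).
\end{equation}
Let $\pi:\Mt_n\to S_n$ be the projection given by the first decomposition. Since $[\fs,\fa]\subset\fa$, we have $\pi(y_jx)=y_j\pi(x)$. Put
\[
 X_n=\{x\in\Mt_n:\fb^\dagger x=0\}=\{x\in\Mt_n:\langle x,\fb\Mt\rangle=0\}.
\]
By the second decomposition, $X_n$ is free of rank $p_n$. Since $X_n\cap\eps\Mt=\eps X_n$, any basis of $X_n$ remains linearly independent in $M$. Since $[\fs,\fb]\subset\fb$, we have $y_j^\dagger X_n\subset X_{n-d_j}$. Write $\partial_j=\partial/\partial y_j$.

\begin{lemma}\label{L:casimir}
For all $x\in X_n$ and all $i$, we have $\pi(y_i^\dagger x)=\eps\,d_i\,\partial_i\pi(x)$.
\end{lemma}

\begin{proof}
The Casimir operator \cite[\S\S2.5--2.6]{K} acts on vectors of weight $\mu$ as $(\mu+2\rho,\mu)+2\sum_{u\in B}uu^\dagger$, and on all of $\Mt$ as the scalar $(\lambda+2\rho,\lambda)$. Taking $\mu=\lambda-n\delta$, we find
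\[
 n\eps\,x=\sum_{u\in B}uu^\dagger x .
\]
The terms with $u\in\fb$ are zero, and those with $u\in\fa$ are killed by $\pi$. Writing $F_j=\pi(y_j^\dagger x)$, we are left with
\begin{equation}\label{E:euler}
 n\eps\,\pi(x)=\sum_jy_jF_j .
\end{equation}

We now use induction on $n$, the case $n=0$ being trivial. Since $y_i^\dagger y_j^\dagger x=y_j^\dagger y_i^\dagger x$, the induction hypothesis gives $d_i\partial_iF_j=d_j\partial_jF_i$. Applying $d_i\partial_i$ to (\ref{E:euler}) and using Euler's identity for $F_i\in S_{n-d_i}$, we obtain
\[
 n\eps\,d_i\partial_i\pi(x)=d_iF_i+\sum_jd_jy_j\partial_jF_i
 =d_iF_i+(n-d_i)F_i=nF_i .\qedhere
\]
\end{proof}

Define $T:X_n\to S_n$ by $Tx=\pi(x)(\eps y_1,\eps y_2,\dots)$. For $x\in X_n$ and a monomial $y_{j_1}\cdots y_{j_s}\in S_n$, Lemma \ref{L:casimir} gives
\[
 \langle x,y_{j_1}\cdots y_{j_s}v\rangle
 =\pi(y_{j_s}^\dagger\cdots y_{j_1}^\dagger x)
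 =\eps^s\,d_{j_1}\cdots d_{j_s}\,\partial_{j_1}\cdots\partial_{j_s}\pi(x).
\]
This is a positive integer times the coefficient of that monomial in $Tx$. As $x$ is orthogonal to $\fb\Mt$, it follows from (\ref{E:pbw}) that
\begin{equation}\label{E:ideal}
 \text{the ideal $\langle x,\Mt\rangle\subset R$ is generated by the coefficients of $Tx$.}
\end{equation}
In particular $T$ is injective.

\section{Proof of the Kac-Kazhdan Conjecture} \label{S:proof}

\begin{theorem}\label{T:main}
Let $\chi$ be a generic critical weight of an affine Lie algebra $\ghats$, twisted or untwisted. Then
\[
 \Ch L_\chi=e^\chi\prod_{\alpha\in\Delta^+_{re}}\frac1{1-e^{-\alpha}},
\]
and the restricted Wakimoto module $\rwaks$ is irreducible.
\end{theorem}

\begin{proof}
We show by induction on $n$ that
\[
 \pi:X_n\to S_n\ \text{ is an isomorphism, and }\ c_n=p_n .
\]
This is clear for $n=0$. Let $n\ge1$.

\medskip\noindent
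\emph{Step 1: for $x\in X_n$, the vector $\bar x$ is killed by $\hat\n_+$.}
By Lemma \ref{L:casimir}, $\pi(y_j^\dagger x)$ is divisible by $\eps$. Since $\pi$ is an isomorphism on $X_{n-d_j}$, the vector $y_j^\dagger x$ is itself divisible by $\eps$. Thus $\bar x$ is killed by $\fs^\dagger$ as well as by $\fb^\dagger$, and therefore
\[
 \hat\n_+U(\hat\n_+)\bar x=\fa^\dagger U(\fa^\dagger)\bar x .
\]
This space is stable under $\hat\n_+$, and by (\ref{E:sign}) it has no weight in $\chi+\Z\delta$. If it were nonzero, a vector of maximal weight in it would be singular, contradicting Lemma \ref{L:link}.

\medskip\noindent
\emph{Step 2: the count.}
The map $T$ is an injection between free $R$-modules of rank $p_n$, and its image lies in $\eps S_n$. By the Smith normal form, there are bases $\{x_l\}$ of $X_n$ and $\{z_l\}$ of $S_n$ with $Tx_l=\eps^{m_l}z_l$ and all $m_l\ge1$. By (\ref{E:ideal}), $\bar x_l\in M^{m_l}$. By Step 1, the $\bar x_l$ are linearly independent singular vectors of weight $\chi-n\delta$. Hence
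\begin{equation}\label{E:ineq}
 c_n(M^i)\ \ge\ \#\{l:m_l\ge i\},\qquad i\ge1 .
\end{equation}

We sum these inequalities over $i$. By (\ref{E:sum}) and the induction hypothesis, the left sides add up to $\sum_{j,r\ge1}p_{n-rd_j}$. The right sides add up to $\sum_lm_l=\ord_\eps\det T$.

Now $T$ is $\pi|_{X_n}$ followed by the substitution $y_j\mapsto\eps y_j$. The determinant of this substitution is $\eps$ raised to the sum of the degrees of the monomials in $S_n$. That sum is also $\sum_{j,r\ge1}p_{n-rd_j}$, because exactly $p_{n-rd_j}$ of these monomials are divisible by $y_j^r$. We arrive at
\[
 \sum_{j,r\ge1}p_{n-rd_j}\ \ge\ \ord_\eps\det(\pi|_{X_n})+\sum_{j,r\ge1}p_{n-rd_j}.
\]
So $\pi|_{X_n}$ is an isomorphism, and every inequality (\ref{E:ineq}) is an equality. The case $i=1$ gives $c_n=c_n(M^1)=p_n$, which completes the induction.

\medskip
The character formula now follows by comparing (\ref{E:verma}) with (\ref{E:mult}). Finally, $L_\chi$ is a subquotient of $\rwaks$, and by (\ref{E:wak}) the two have the same character. Hence $\rwaks\cong L_\chi$.
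\end{proof}

\noindent\textbf{Remark:} The space of singular vectors of weight $\chi-n\delta$ in $M$ has dimension at most $c_n$, so it equals $X_n/\eps X_n$. We thus recover the result of \cite{KU}, \cite{G} that $\pi$ identifies $M^{\hat\n_+}$ with $\C[y_1,y_2,\dots]$.

\section{The First Singular Vector for $A_2^{(2)}$}

We illustrate the case $n=1$. Let $e_i,h_i,f_i$, $i=0,1$, now denote the Chevalley generators of $A_2^{(2)}$, numbered so that $\alpha_1(h_0)=-4$ and $\alpha_0(h_1)=-1$. Then $\delta=2\alpha_0+\alpha_1$, and
\[
 f_0\in\fb,\qquad f_1,\ [f_0,f_1]\in\fa,\qquad y=[f_0,[f_0,f_1]]\in\fs .
\]
Normalize the form by $(\alpha_0,\alpha_0)=1$, and put $\ell=\lambda(h_0)$. Then $\eps=\ell+2\lambda(h_1)+3$ and $(y^\dagger,y)=12$. The module $X_1$ is the kernel of $e_0$ on $\Mt_1$, and is spanned by
\[
 x=\big(\ell(\ell-1)f_0^2f_1-2(\ell-1)(\ell+3)f_0f_1f_0+(\ell+2)(\ell+3)f_1f_0^2\big)v .
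\]
Direct computation gives
\[
 \pi(x)=\ell(\ell-1)\,y,\qquad e_1x=6\eps f_0^2v,\qquad y^\dagger x=12\,\eps\,\ell(\ell-1)\,v .
\]
Genericity excludes $\chi(h_0)=0,1$, so the first formula shows that $\pi|_{X_1}$ is invertible. The second shows that $\bar x$ is singular, and the third is Lemma \ref{L:casimir} for $y_1=y/\sqrt{12}$.

\begin{thebibliography}{WAK}

\bibitem[A]{A} T. Arakawa, \emph{A new proof of the Kac-Kazhdan conjecture}, Int. Math. Res. Not. (2006).

\bibitem[F1]{F1} E. Frenkel, \emph{Lectures on Wakimoto modules, opers and the center at the critical level}, arXiv:math/0210029.

\bibitem[F2]{F2} E. Frenkel, \emph{Langlands Correspondence for Loop Groups}, Cambridge University Press, 2007.

\bibitem[G]{G} M. Gorelik, \emph{On a generic Verma module at the critical level over affine Lie superalgebras}, Int. Math. Res. Not. (2007); arXiv:math/0504253.

\bibitem[GW]{GW} R. Goodman and N. Wallach, \emph{Higher-order Sugawara operators for affine Lie algebras}, Trans. Amer. Math. Soc. 315 (1989), 1--55.

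\bibitem[H]{H} T. Hayashi, \emph{Sugawara operators and Kac-Kazhdan conjecture}, Invent. Math. 94 (1988), 13--52.

\bibitem[J]{J} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KK]{KK} V. Kac and D. Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979), 97--108.

\bibitem[KU]{KU} J.-M. Ku, \emph{Structure of the Verma module $M(-\rho)$ over Euclidean Lie algebras}, J. Algebra 124 (1989), 367--387.

\bibitem[LI]{LI} H. Li, \emph{Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules}, Contemp. Math. 193 (1996), 203--236.

\bibitem[S]{S} M. Szczesny, \emph{Wakimoto modules for twisted affine Lie algebras}, Math. Res. Lett. 9 (2002), 433--448; arXiv:math/0106061.

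\bibitem[WAK]{WAK} M. Wakimoto, \emph{Fock representations of the affine Lie algebra $A_1^{(1)}$}, Comm. Math. Phys. 104 (1986), 605--609.

\bibitem[WAL]{WAL} N. Wallach, \emph{A class of non-standard modules for affine Lie algebras}, Math. Z. 196 (1987), 303--313.

\end{thebibliography}

\end{document}
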